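# Asymptotic enumeration of rooted binary phylogenetic networks and the threshold for being tree-based

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree-based networks are regarded as a wide class of phylogenetic networks, but the proportion of networks that they represent has been unknown. Even the number of all rooted binary networks with $n$ leaves and $k$ reticulations has been known asymptotically only for $k=o(\sqrt n)$. In this paper, we solve three problems with no restriction on the relative sizes of $n$ and $k$. 1) We determine the number of networks up to a factor $1+o(1)$ (counting problem). 2) We show that the proportion of tree-based networks is $\exp(-k^3/4n^2)+o(1)$, so that the threshold lies at $k\asymp n^{2/3}$ (threshold problem). 3) Above the threshold, we prove a law of large numbers, with an explicit limit, for the number of leaves needed to make a network tree-based (typical deviation problem). The proofs combine an exact formula involving the Brownian excursion area with Hayamizu's decomposition into maximal zig-zag trails.

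## 1. Introduction

Francis and Steel [4] introduced tree-based networks to make precise the idea of a reticulate history that is a tree with additional arcs. For an individual binary network, the notion is now well understood. Hayamizu's structure theorem [8] decomposes the network into maximal zig-zag trails and identifies one type of trail, the W-fence, as the only obstruction. The number of W-fences equals the deviation $\delta(N)$ studied in [3].

These results do not say how restrictive the assumption of being tree-based is, or what deviation should be expected of a network of a given size. Such questions require control of the whole space of networks, which has been available only when reticulations are very few. Our aim is to remove that restriction. We treat three problems.

The first is the **counting problem** (Problem 1), which asks for the number of networks with $n$ leaves and $k$ reticulations. We give an exact formula for a weighted count (Theorem 4.3) and deduce the asymptotic number of networks whenever $k\to\infty$ (Theorem 4.1). The answer involves the Laplace transform of the Brownian excursion area, and it changes form at $k\asymp n^3$.

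The second is the **threshold problem** (Problem 2), which asks for the proportion of tree-based networks. We prove that this proportion is $\exp(-k^3/4n^2)+o(1)$ and that $\delta(N)$ has a Poisson limit in the critical window (Theorem 5.1).

The last is the **typical deviation problem** (Problem 3). Above the threshold, we show that $\delta(N)/k$ is concentrated around an explicit function of $k/n$. For example, a typical network needs about $0.065k$ new leaves when $k=n$. When $k/n\to\infty$, the constant becomes $2-6(\sec 1-\tan 1)\approx0.24$.

Section 2 fixes the notation, and Section 3 states the problems and reviews earlier work. Section 4 contains the enumeration, and Section 5 the results on tree-based networks. Section 6 treats vertex-labelled networks, and Section 7 lists open questions.

## 2. Preliminaries

Let $X=\{1,\dots,n\}$. A *rooted binary phylogenetic $X$-network*, or simply a *network*, is a finite simple acyclic digraph with the following vertices, listed with their (in-degree, out-degree): one root $(0,1)$, leaves $(1,0)$ labelled bijectively by $X$, tree vertices $(1,2)$, and reticulations $(2,1)$. Deleting the root gives the equivalent convention with a root of out-degree two.

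We write $\mathcal N_{n,k}$ for the set of networks with $k$ reticulations, up to isomorphism, and put $M=n+k$. Such a network has $M-1$ tree vertices and $2n+3k-1$ arcs.

A *multinetwork* is defined in the same way, but may contain pairs of parallel arcs, called *bubbles*. We write $b(N)$ for the number of bubbles and $\operatorname{Aut}N$ for the group of vertex automorphisms that fix every leaf.

A network is *tree-based* if it has a rooted spanning tree with leaf set $X$. Its *deviation* $\delta(N)$ is the least number of new leaves whose attachment makes it tree-based. The *maximal zig-zag trails* are the classes of arcs under the equivalence relation generated by sharing a head or sharing a tail. A *W-fence* is a maximal trail $v_0\to v_1\leftarrow v_2\to\cdots\leftarrow v_{2\ell}$ whose ends $v_0,v_{2\ell}$ are reticulations.

**Theorem 2.1** ([8, Corollaries 4.6 and 5.4]; see also [10, 19]). *The deviation $\delta(N)$ equals the number of W-fences of $N$. In particular, $N$ is tree-based if and only if it has none.*

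For a multinetwork, we define $\delta$ to be the number of W-fences.

Unless stated otherwise, limits are taken along an arbitrary sequence of pairs $(n,k)$ with $n\ge1$ and $k\to\infty$. The letters $c,C$ denote positive constants that may change between occurrences. Define
$$m=\sqrt{2n},\qquad v^2+3mv=6k\ \ (v>0),\qquad g=m+v,\qquad r=v/g,$$
and put $q(y)=(3-3y+y^2)/6$. Then
$$n=\frac{g^2(1-r)^2}{2},\qquad k=\frac{g^2r(3-2r)}6,\qquad M=g^2q(r).\tag{1}$$
Thus $r\in(0,1)$ depends only on $k/n$. We have $r\sim k/n$ when $k=o(n)$, and $r\to1$ when $k/n\to\infty$.

Let $0>a_1>a_2>\cdots$ be the zeros of the Airy function $\operatorname{Ai}$, so that $|a_j|\asymp j^{2/3}$. Let $\mathcal A$ be the area under a standard Brownian excursion, and let $\Psi(s)=\mathbb E e^{-s\mathcal A}$. We use three classical facts, all collected in [9]. The first is Takács's formula
$$\mathbb E\mathcal A^j=\frac{4\sqrt\pi\,2^{-j/2}j!}{\Gamma((3j-1)/2)}\kappa_j,\qquad \kappa_0=-\frac12,\quad \kappa_j=\frac{3j-4}4\kappa_{j-1}+\sum_{i=1}^{j-1}\kappa_i\kappa_{j-i}.\tag{2}$$
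The second is the Darling–Louchard formula
$$\Psi(s)=\sqrt{2\pi}\,s\sum_{j\ge1}\exp(2^{-1/3}a_js^{2/3})\qquad(|\arg s|<3\pi/4).\tag{3}$$
The third is the tail estimate $\log\Pr(\mathcal A>x)\sim-6x^2$. Since $|s|\mathcal A\le5\mathcal A^2+|s|^2/20$, it gives
$$|\Psi(s)|\le\Psi(-|s|)\le Ce^{|s|^2/20}\qquad(s\in\mathbb C).\tag{4}$$

## 3. Problems and related work

### 3.1. Counting problem

**Problem 1.** Determine $|\mathcal N_{n,k}|$ up to a factor $1+o(1)$.

McDiarmid, Semple and Welsh [13] counted vertex-labelled networks up to an exponential factor. Fixed $k$ was studied by Mansouri [11], and exact formulae are now known for $k\le5$ [1, 18]. The widest asymptotic result that we know is due to Yu and Zhang [17]:
$$|\mathcal N_{n,k}|\sim\frac{2^{k-1/2}}{k!}\Big(\frac2e\Big)^nn^{n+2k-1}\qquad\text{for }k=o(\sqrt n).$$
Batle [1] weights networks by $1/|\operatorname{Aut}N|$ and computes the weighted count by a recursion over structures with several roots. We use both devices.

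Tree-child networks are better understood. Fuchs, Yu and Zhang [5] found their number up to a constant factor, by the method of [2]. Pons Viver [15] made the constant explicit for maximally reticulated tree-child networks, using an exact formula involving $\Psi$ and a cubic saddle point; see also [20]. This is the closest analytic work to Section 4.

Indeed, for $n=1$ the product formula in Lemma 4.2 is the recurrence of [5] for those networks. The case $n=1$ of Proposition 4.4(ii) is therefore equivalent to Pons Viver's result, and we claim no novelty for it.

### 3.2. Threshold and typical deviation problems

**Problem 2.** Determine the proportion of tree-based networks in $\mathcal N_{n,k}$.

**Problem 3.** Determine the typical value of $\delta(N)$ for $N\in\mathcal N_{n,k}$.

By [17], almost all networks with $k=o(\sqrt n)$ are tree-child, and hence tree-based. Within that range, Fuchs and Yu [6] found a threshold at $k\asymp n^{1/3}$ for galled networks. We know of no earlier answer to either problem for larger $k$.

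## 4. Main results

**Theorem 4.1 (Asymptotic number of rooted binary phylogenetic networks).** *Let $k\to\infty$.*

*(i) If $k=o(n^3)$, then*
$$|\mathcal N_{n,k}|\sim e^{-r(2-r)/4}\sqrt{\frac{6}{\pi gvm(2v+3m)}}\;\frac{g^{2n+3k-1}}{v^ke^{n+k}}\;\Psi(v).$$

*(ii) If $n^3=O(k)$, then, with $h=(3M)^{1/3}$,*
$$|\mathcal N_{n,k}|\sim e^{-1/4}\,6^M(M-1)!\;\frac{e^{a_1h}}{h}\operatorname{Ai}\Big(a_1+\frac nh\Big).$$

Every sequence has a subsequence satisfying (i) or (ii). Together with the known case of bounded $k$, the theorem therefore solves Problem 1. We first count ordered networks and then remove bubbles and symmetries.

### 4.1. Encoding of ordered networks

An *ordered network* is a multinetwork with unlabelled leaves in which the two out-arcs of each tree vertex are ordered. Let $\mathcal C_{n,k}$ be the set of those with $n$ leaves and $k$ reticulations. An ordered network has no nontrivial automorphism. Counting leaf-labelled ordered networks in two ways therefore gives
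$$w_{n,k}:=\frac{n!\,|\mathcal C_{n,k}|}{2^{M-1}}=\sum_N\frac{2^{-b(N)}}{|\operatorname{Aut}N|},\tag{5}$$
where $N$ ranges over the multinetworks on $X$ with $k$ reticulations.

We adapt the pointer representation of compacted trees [7]. Explore an ordered network depth first. When an arc enters a reticulation for the second time, redirect it to a new leaf, called a *pointer*. List the non-root vertices of the resulting tree in postorder, writing $L,T,R,P$ for leaves, tree vertices, reticulations and pointers. Each $P$ forms a *pair* with its $R$.

The word with this pairing is the *code* of the network. Deleting the letters $R$ gives the *skeleton*. A skeleton consists of a *shape*, which is an ordered binary tree with $M$ leaves, and a *marking* of $k$ of these leaves as pointers $P_1,\dots,P_k$, numbered from left to right.

**Lemma 4.2.** *Let $s_i$ be $i-1$ plus the number of skeleton letters before $P_i$. Each ordered network with a given skeleton arises exactly once as follows: for $i=1,\dots,k$, insert the partner $R_i$ of $P_i$ directly after one of the $s_i$ letters currently preceding $P_i$. In particular, there are $\prod_is_i$ such networks.*

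*Proof.* By acyclicity, a reticulation is completely explored before it is entered again. Hence each $R$ precedes its partner. Conversely, if each $R$ precedes its partner, then identifying partners makes every arc point to an earlier letter. The result is an ordered network whose exploration returns the same code. Finally, inserting $R$ directly after a letter subdivides the arc entering that letter. $\square$

### 4.2. An exact formula

**Theorem 4.3.** *For all $n\ge1$ and $k\ge0$,*
$$w_{n,k}=\frac1{\sqrt{2\pi}}\int_0^\infty x^{M-3/2}\,[y^k]\Big(e^{-xq(y)}\Psi(y\sqrt x)\Big)\,dx.$$

*Proof.* Consider ordered networks with $d\ge0$ numbered roots, not necessarily connected. Let $F_d(z,u)$ be their generating function, with weight $z$ per leaf, $u$ per reticulation and $1/2$ per tree vertex. Thus $F_0=1$ and $w_{n,k}=n![z^nu^k]F_1$. Define a $\mathbb Q[u]$-linear map $\mathcal L$ by $\mathcal L(\lambda^d)=F_d$.

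We use inclusion–exclusion over sources, as in Robinson's enumeration of acyclic digraphs [16]. Call an internal vertex a source if all its parents are roots. Removing a source that is a tree vertex replaces one root by two. Removing one that is a reticulation replaces two roots by one. The only structure with no source consists of $d$ disjoint arcs. Hence
$$\sum_{i,j}\frac{d!}{i!\,j!\,(d-i-2j)!}\Big(-\frac12\Big)^i\Big(-\frac u2\Big)^jF_{d+i-j}=z^d.$$
Equivalently, $\mathcal L\exp\big(x(\lambda-\lambda^2/2)-u\lambda x^2/2\big)=e^{zx}$.

Put $\mathcal L_0=\exp(-u\partial_z^2/2+u^2\partial_z^3/6)\,\mathcal L$ and
$$\psi=\exp\big(x(\lambda-\lambda^2/2)+u(1-\lambda)x^2/2-u^2x^3/6\big).$$
Then $\mathcal L_0\psi=e^{zx}$. Differentiation shows that $\partial_x\psi=\mathcal H\psi$, where $\mathcal H=\lambda-\lambda^2/2+u\partial_\lambda$. Therefore
$$\mathcal L_0(\mathcal H^d1)=z^d\qquad(d\ge0).\tag{6}$$

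Give $\lambda,z$ degree 1 and $u$ degree 2. A structure counted by $F_d$ has $n+k\ge d$, so neither $\mathcal L$ nor $\mathcal L_0$ lowers degrees. Both thus extend continuously to $\mathbb Q[[\lambda,u]]$. The lowest-degree part of $\mathcal H^d1$ is $\lambda^d$ plus a multiple of $u$. Hence the elements $u^j\mathcal H^d1$ span $\mathbb Q[[\lambda,u]]$ topologically, and (6) gives $\mathcal L_0(\mathcal Hf)=z\mathcal L_0f$ for every $f$.

Let $Y=\mathcal L_0\lambda$ and $\mathcal Mf=u\partial_z\mathcal L_0f+\mathcal L_0(\lambda f)$. Since $\lambda\mathcal Hf=\mathcal H(\lambda f)-uf$, we also have $\mathcal M(\mathcal Hf)=z\mathcal Mf$. As $\mathcal M1=Y$, it follows that $\mathcal M=Y\mathcal L_0$. Taking $f=\lambda$ gives $\mathcal L_0(\lambda^2)=Y^2-u\partial_zY$. Now (6) with $d=1$ becomes the Riccati equation
$$Y=z+\tfrac12(Y^2-u\partial_zY).$$

This equation has a unique power series solution without constant term. By the recurrence in (2), the solution is
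$$Y=1+2\sum_{j\ge0}\kappa_j(-2u)^j(1-2z)^{(1-3j)/2}.$$
The moment formula in (2) and the gamma integral then give, coefficientwise in $u$,
$$\partial_zY=\int_0^\infty(2\pi x)^{-1/2}e^{zx-x/2}\,\Psi(ux^{3/2})\,dx.$$
Since $F_1=\exp(u\partial_z^2/2-u^2\partial_z^3/6)Y$, we obtain $\partial_zF_1$ by multiplying the integrand by $\exp(ux^2/2-u^2x^3/6)$. Differentiate $n-1$ more times, set $z=0$, and substitute $y=ux$. $\square$

### 4.3. Asymptotics of the weighted count

**Proposition 4.4.** *(i) If $k\to\infty$ and $k=o(n^3)$, then*
$$w_{n,k}\sim\sqrt{\frac{6}{\pi gvm(2v+3m)}}\;\frac{g^{2n+3k-1}}{v^ke^{M}}\;\Psi(v).$$
*(ii) As $M\to\infty$, uniformly in $1\le n\le M$ and with $h=(3M)^{1/3}$,*
$$w_{n,k}=6^M(M-1)!\,h^{-1}e^{a_1h}\big(\operatorname{Ai}(a_1+n/h)+o(n/h)\big).$$

*Proof.* On the closed unit disc, $\operatorname{Re}q\ge7/48>1/20$. By (4), we may therefore apply Cauchy's formula in Theorem 4.3 and integrate the Taylor series of $\Psi$ termwise. Let $\nu=M-1/2$, and let $G$ be a gamma variable with shape $\nu$ and scale 1. For $0<\rho\le1$ we obtain
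$$w_{n,k}=\frac{\Gamma(\nu)}{\sqrt{2\pi}}\,\frac1{2\pi i}\oint_{|y|=\rho}\frac{\Phi(y)\,dy}{q(y)^\nu y^{k+1}},\qquad\Phi(y)=\mathbb E\,\Psi\big(y\sqrt{G/q(y)}\big).\tag{7}$$
We will use the following consequence of the gamma moment generating function, valid for shape $\nu$ or $M$ and any fixed $C$:
$$\mathbb E\exp\big(CM^{1/3}|G/M-1|\big)\to1.\tag{8}$$

*The outer arc.* For $y=\rho e^{i\theta}$,
$$36\big(|q(y)|^2-q(\rho)^2\big)=6\rho(1-\rho)(3-\rho)(1-\cos\theta)+12\rho^2(1-\cos\theta)^2.\tag{9}$$
We claim that, for each fixed $\theta_0>0$,
$$|q(y)^{-\nu}\Phi(y)|\le Cq(\rho)^{-\nu}e^{-c\rho M}\qquad(\theta_0\le|\theta|\le\pi).\tag{10}$$
If $|\theta|\le\pi/4$, then $\operatorname{Re}(y/\sqrt{q(y)})\ge0$. Hence $|\Phi|\le1$, and (9) proves the claim.

If $|\theta|\ge\pi/4$, the right side of (9) is at least $\rho(3-2\rho)$. Since $6q(\rho)\le3-2\rho$, this gives $|q(y)|\ge q(\rho)+\rho/18$. By (4), the left side of (10) is at most
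$$C\big(|q(y)|-\rho^2/20\big)^{-\nu}\le C\big(q(\rho)+\rho/180\big)^{-\nu},$$
which proves the claim.

*Proof of (i).* Take $\rho=r$. By (1), we have $-Mrq'(r)/q(r)=k$ and $Mr\asymp k$. Thus
$$-M\log\frac{q(re^{i\theta})}{q(r)}-ik\theta=-\frac{\sigma^2\theta^2}2+O(k|\theta|^3),$$
where
$$\sigma^2=\frac{Mr(1-r)(3-r)}{12q(r)^2}=\frac{gvm(2v+3m)}{12M}\asymp vm.$$
The hypotheses give $vm\to\infty$ and $v=o(m^3)$. Hence $\sigma\to\infty$, $v^{2/3}=o(\sigma)$ and $k=o(\sigma^3)$.

The function $\log\Psi(s^{3/2})$ is Lipschitz in a narrow sector around the positive axis. For large $|s|$ this follows from (3), and for bounded $|s|$ from the positivity of $\Psi$ on $[0,\infty)$. In particular, $\Psi(v)\ge e^{-Cv^{2/3}}\ge e^{-Ck^{1/3}}$.

Choose $\theta_0$ small. Since $v=r\sqrt{M/q(r)}$, for $|\theta|\le\theta_0$ we have
$$\big|(y\sqrt{G/q(y)})^{2/3}-v^{2/3}\big|\le Cv^{2/3}\big(|\theta|+|G/M-1|\big).$$
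The Lipschitz bound and (8) now give
$$|\Phi(y)/\Psi(v)-1|\le(1+o(1))e^{Cv^{2/3}|\theta|}-1.$$

Put $\theta=t/\sigma$. The integrand of (7) in the variable $\theta$, divided by its value at $\theta=0$, tends to $e^{-t^2/2}$. By (9), it is bounded by $Ce^{-ct^2+|t|}$ on the inner arc. The outer arc is negligible by (10). Dominated convergence yields
$$w_{n,k}\sim\frac{\Gamma(\nu)\Psi(v)}{2\pi\sigma\,q(r)^\nu r^k},$$
and Stirling's formula gives (i).

*Proof of (ii).* Take $\rho=1$. The outer arc is again negligible. For $y$ near 1, substitute $x=6Gy$ in the integral of Theorem 4.3 and apply (3). This is valid for real $y$ and extends by analyticity. The inner arc then contributes $6^M(M-1)!\,\mathbb EJ(H)$, where $G$ now has shape $M$, $H=(3G)^{1/3}$, and
$$J(H)=\frac1{2\pi i}\int y^ne^{H^3(1-y)^3/3}\sum_je^{a_jHy}\,dy.$$

Deform the arc to the two chords joining $1$ to $e^{\pm i\theta_0}$, and put $s=H(1-y)$. On these chords,
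$$|y|\le1,\qquad\operatorname{Re}y\ge\tfrac12,\qquad\operatorname{Re}s\ge0,\qquad\operatorname{Re}s^3\le-c|s|^3.$$
Consequently $|y^n-e^{-ns/H}|\le n|s|^2/H^2$. For $H\ge1$, the terms with $j\ge2$ have relative size $O(e^{-cH})$. The representation $\operatorname{Ai}(x)=\frac1{2\pi i}\int e^{s^3/3-xs}ds$ therefore gives
$$J(H)=H^{-1}e^{a_1H}\big(\operatorname{Ai}(a_1+n/H)+O(n/H^2)\big)\qquad(H\ge1),$$
uniformly in $n$.

For $H<1$ we have $J(H)=O(H^{-3/2})$, and this range contributes only $O(1/\Gamma(M))$ to the expectation. By (8), $\mathbb Ee^{C|H-h|}\to1$ for every $C$. Since $\operatorname{Ai}$ is Lipschitz on $[a_1,\infty)$ and vanishes at $a_1$, taking expectations proves (ii). $\square$

### 4.4. Removing bubbles and symmetries

**Lemma 4.5.** *A uniform element of $\mathcal C_{n,k}$ has no bubble with probability $e^{-r(2-r)/4}+o(1)$.*

*Proof.* Erasing $j$ marked bubbles leaves an element of $\mathcal C_{n,k-j}$ with a multiset of $j$ marked arcs, and this is a bijection. Hence
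$$\mathbb E\binom bj=2^{-j}\binom{2n+3k-2j-2}{j}\frac{w_{n,k-j}}{w_{n,k}}.\tag{11}$$

We claim that $w_{n,k-1}/w_{n,k}\sim v/g^3$. By passing to subsequences, we may assume that $n^3=O(k)$ or $k=o(n^3)$. In the first case, $\operatorname{Ai}(a_1+n/h)\asymp n/h$, and both sides are asymptotic to $1/(6M)$.

In the second case, regard $k$ as real. From $dv/dk=6/(2v+3m)$ we obtain
$$\frac{d}{dk}\log\big(g^{2n+3k}v^{-k}e^{-k}\big)=\log(g^3/v).$$
A unit change in $k$ changes both $v$ and $\log v$ by $o(1)$, and $\Psi'/\Psi$ is bounded on $[0,\infty)$. The claim thus follows from Proposition 4.4(i).

By (1), $(2n+3k)v/(2g^3)=r(2-r)/4$. Along any subsequence on which $r$ converges, (11) and the method of moments show that $b$ is asymptotically Poisson with this mean. $\square$

**Lemma 4.6.** *The number of multinetworks on $X$ with $k$ reticulations and $\operatorname{Aut}N\ne1$ is $O(w_{n,k}/M)$, uniformly in $n$ and $k$.*

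*Proof.* Appending $PT$ to a skeleton shows that $|\mathcal C_{n,k}|\ge(2n+3k-4)|\mathcal C_{n,k-1}|$. Thus $w_{n,k}\ge Mw_{n,k-1}/4$. Since $M(M-1)\cdots(M-j+1)\ge(M/e)^j$, we obtain
$$w_{n,k-j}\le(4e/M)^jw_{n,k}.\tag{12}$$
By (11) and (12), $\mathbb E2^b=O(1)$. By (5), at most $Cw_{n,k}$ multinetworks therefore have $\operatorname{Aut}N=1$.

Now suppose that $N$ has an automorphism $\tau$ of prime order. A first moved vertex in a topological order has a fixed parent, so its orbit has size two. Thus $\tau$ is an involution, as also observed in [1]. Extend it to an involution on arcs that fixes every arc with two fixed ends.

The quotient $N/\tau$ is acyclic. Call its vertices *red* if they come from moved pairs. Red vertices keep their degrees, while a fixed vertex with two exchanged arcs acquires degree $(1,1)$. Suppressing the latter vertices gives a multinetwork $N'$ on $X$, say with $k-j$ reticulations.

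Consider a component of the red subgraph of $N/\tau$, with $p$ vertices and $e$ arcs. At least one arc enters it and at least one leaves it, so $3p-2e\ge2$. Undoing the quotient on this component adds $p$ vertices and $3p-e$ arcs. The number of reticulations is the number of arcs minus the number of vertices plus one. The component therefore contributes $2p-e\ge p/2+1$ to $j$, and in particular at least 2.

Hence $j\ge2$, and the red set has at most $2j$ vertices and at most $j/2$ components. In a graph of maximum degree three, at most $C^p$ connected sets of size $p$ contain a given vertex. So there are at most $C^jM^{j/2}$ choices for the red set in $N'$.

Every moved arc has a red end. An arc of $N'$ with zero or one red end thus carries exactly zero or one suppressed vertex, respectively. An arc with two red ends either carries two suppressed vertices, or carries none and lifts in one of two ways. Hence $N'$ and its red set leave at most $C^j$ possibilities for $N$.

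Let $z_{n,k}$ count all multinetworks. We have shown that
$$z_{n,k}\le Cw_{n,k}+\sum_{j\ge2}(C\sqrt M)^jz_{n,k-j},$$
where the sum bounds the number of symmetric ones. By (12) and induction on $M$, the ratio $z_{n,k}/w_{n,k}$ is bounded. The sum is then $O(w_{n,k}/M)$. $\square$

*Proof of Theorem 4.1.* By (5) and Lemma 4.6,
$$|\mathcal N_{n,k}|=w_{n,k}\big(\Pr(b=0)+O(1/M)\big).$$
Apply Lemma 4.5 and Proposition 4.4. $\square$

## 5. Implications for tree-based networks

For $0<r\le1$, define
$$D(r)=\frac{3}{r^2(3-2r)}\left(\frac{(1+r)\sin r+(2-r)\cos r-2}{\cos r-(1-r)\sin r}-\frac{r^3}3\right).$$
Then $D(r)\sim r^2/4$ as $r\to0$, and $D(1)=2-6(\sec1-\tan1)$.

**Theorem 5.1 (Threshold and typical deviation).** *Let $N$ be uniform in $\mathcal N_{n,k}$, and let $k\to\infty$.*

*(i) If $k^3/(4n^2)\to\mu<\infty$, then $\delta(N)$ converges in distribution to a Poisson variable with mean $\mu$.*

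*(ii) If $k^3/n^2\to\infty$, then $\delta(N)/(kD(r))\to1$ in probability.*

*Consequently, in all cases,*
$$\Pr(N\text{ is tree-based})=\exp\Big(-\frac{k^3}{4n^2}\Big)+o(1).$$

Together with Theorem 4.1, this also gives the asymptotic number of tree-based networks for $k=O(n^{2/3})$.

### 5.1. Reduction to random codes

Take a uniform element of $\mathcal C_{n,k}$, condition on $b=0$, label its leaves at random, and forget the order. By (5) and Lemmas 4.5 and 4.6, the result is within total variation distance $O(1/M)$ of the uniform distribution on $\mathcal N_{n,k}$. Moreover, $\Pr(b=0)$ is bounded away from zero and tends to 1 when $k=o(n)$. It therefore suffices to prove Theorem 5.1 for a uniform code.

Each letter of a code represents the arc entering it. Two arcs share a head exactly when their letters form a pair, and share a tail exactly when their letters are siblings. Call a letter *capped* if the next letter is an $R$, which means that its arc leaves a reticulation. A W-fence with $2\ell$ arcs, read in one of its two directions, is thus a sequence
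$$x_1,x_1',\dots,x_\ell,x_\ell'\tag{13}$$
in which the $\{x_a,x_a'\}$ are distinct pairs, $x_a'$ and $x_{a+1}$ are siblings, and $x_1,x_\ell'$ are capped.

The *height* of a prefix of the skeleton is its number of letters $L,P$ minus its number of letters $T$. If $P_i$ is the $j_i$-th leaf of the shape, put $\bar s_i=2(j_i-1)+i-1$. Then $\bar s_i-s_i$ is the height just before $P_i$.

We compare the random skeleton with the following measure $Q$. Under $Q$, the shape is replaced by a word of $2M-1$ independent fair letters, each a leaf or a $T$. Independently, a marking of $\{1,\dots,M\}$ with $k$ pointers is chosen with probability $Z^{-1}\prod_i\bar s_i$, where $Z$ is the normalizing constant.

**Lemma 5.2.** *The probability of each skeleton is at most $e^{o(M)}$ times its $Q$-probability, uniformly over skeletons. In particular, the maximum height is $o(M)$ in probability.*

*Proof.* By Lemma 4.2, a skeleton has at most $\prod\bar s_i$ codes. Given $\varepsilon>0$, there is a constant $h_0$ such that at least $c(4-\varepsilon)^M$ shapes have maximum height at most $h_0$. This follows by concatenating Dyck paths of a large fixed length.

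For these shapes and every marking of positive weight, $s_i/\bar s_i\ge\max(1/2,1-h_0/i)$. Thus $\prod s_i\ge M^{-O(h_0)}\prod\bar s_i$. It follows that $|\mathcal C_{n,k}|\ge4^Me^{-o(M)}Z$, which proves the first assertion. Under $Q$, a height exceeding $\varepsilon M$ has exponentially small probability, which proves the second. $\square$

### 5.2. The case $k=o(n)$

Condition on a shape of maximum height $o(M)$. Let $\gamma_j$ be the number of codes with this shape and $j$ pairs. If $j\le k$, such a code has $(2+o(1))M$ letters, and its first $2xM$ letters include $xM+o(M)$ letters $L$.

To add a pair, we turn an $L$ into a $P$ and insert its partner after an earlier letter. There are $(1+o(1))M^2$ ways to do this. Hence $j\gamma_j\sim M^2\gamma_{j-1}$, uniformly for $j\le k$, and
$$\frac{\gamma_{k-d}}{\gamma_k}\le\Big(\frac{2k}{M^2}\Big)^d\ \text{ for all }d,\qquad\frac{\gamma_{k-d}}{\gamma_k}\sim\Big(\frac k{M^2}\Big)^d\ \text{ for fixed }d.\tag{14}$$

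A *link* is a parent–child or sibling relation between two letters of type $R$ or $P$. Links form a forest, and they survive the deletion of other pairs.

Suppose that we add $d$ labelled pairs with $e$ prescribed links. Add their letters one at a time, following the $2d-e$ components of the forest. The first letter of a component has at most $3M$ possible positions, and each further letter has at most one. By (14), the expected number of $d$-tuples of pairs with these links is at most
$$(3M)^{2d-e}(2k/M^2)^d\le(18k)^dM^{-e}.\tag{15}$$

A W-fence with $2\ell$ arcs, together with its two caps, involves at most $\ell+2$ pairs and has $\ell+1$ links. These form one of at most $C^\ell$ patterns. By (15), the expected number of W-fences with $\ell\ge2$ is $O(k^4/M^3)=o(k^3/M^2)$.

Let $W$ count the W-fences with $\ell=1$. To insert one using three new pairs, choose a pointer at relative position $t$ and its partner at relative position $s<t$. Cap both letters, and choose a later pointer for each cap. The number of ways is asymptotic to
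$$2M^4\iint_{0<s<t<1}(1-s)(1-t)\,ds\,dt=\frac{M^4}4.$$
Similarly, an ordered $j$-tuple of such fences on $3j$ distinct pairs can be inserted in $(1+o(1))(M^4/4)^j$ ways.

Tuples of distinct fences that involve fewer pairs still have $2j$ links. By (15), they contribute $O(k^{3j-1}/M^{2j})$ in expectation. Therefore (14) gives, for each fixed $j$,
$$\mathbb E\,W(W-1)\cdots(W-j+1)\sim\Big(\frac{k^3}{4n^2}\Big)^j.$$
The method of moments proves (i). Since $kD(r)\sim k^3/(4n^2)$, Chebyshev's inequality for $W$ and Markov's inequality for the longer fences prove (ii) when $k=o(n)$.

### 5.3. The remaining case

By passing to a subsequence, we may now assume that $r$ has a positive limit. Put
$$\eta=1-r,\qquad K=\frac{3M}{1-\eta^3},\qquad p(t)=1-\frac{\eta^2}{t^2}.$$
By (1), $k=Kr^2(3-2r)/3$.

Give the $j$-th skeleton letter the *time* $t\in[\eta,1]$ defined by $j=2K(t^3-\eta^3)/3$. A family of letters has *density* $f$ if it has $K\int_If+o(M)$ members in every time interval $I$. Thus the family of all skeleton letters has density $2t^2$.

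**Lemma 5.3.** *With probability tending to 1, the pointers have density $t^2p(t)$ and the factors $PPT$ of the skeleton have density $t^2p(t)^2/4$.*

*Proof.* By Lemma 5.2, it suffices to show that an error $\varepsilon M$ on a fixed interval has exponentially small $Q$-probability. In this sense, the leaves of the fair word have density $t^2$ and the factors "leaf, leaf, $T$" have density $t^2/4$. If $\eta\to0$, all but $o(M)$ leaves are pointers, and we are done. Assume that $\eta$ has a positive limit.

We represent the marking by a Gibbs partition [14]. Give a partition of $\{1,\dots,M\}$ the product of its block weights, where a block of size $b$ has weight $\prod_{a=1}^{b-1}(3a-1)$. Adding an element to such a block multiplies the weight by $3b-1$. If the block minima are the unmarked leaves, these multipliers sum to $\bar s_i$ when $j_i$ is added. Thus $\prod\bar s_i$ is the total weight of the partitions with these minima.

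The block weights have exponential generating function $1-(1-3x)^{1/3}$. We may therefore generate the marking as follows. Draw $n$ independent block sizes with probability generating function
$$B(x)=\frac{1-(1-(1-\eta^3)x)^{1/3}}{1-\eta},$$
condition on their sum being $M$, and allocate the leaves to the blocks uniformly at random.

By (1), $B'(1)=M/n$, so the conditioning event has probability $\asymp n^{-1/2}$ by the local limit theorem. The empirical distribution of sizes is therefore close to the law given by $B$, except with exponentially small probability.

Given such sizes, leaf number $xM$ is the minimum of its block with probability
$$\frac1M\sum_{\text{blocks}}b(1-x)^{b-1}+o(1)=\frac nMB'(1-x)+o(1)=\frac{\eta^2}{t^2}+o(1),$$
where $t^3=\eta^3+(1-\eta^3)x$. For two consecutive leaves, the same calculation summed over two distinct blocks gives the square of this value. Hence the expected densities are as stated. Transposing two leaves in the allocation changes at most four marks. The bounded differences inequality for permutations [12] gives exponential concentration. $\square$

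Fix a skeleton with these densities and maximum height $o(M)$. The sizes of its right subtrees sum to at most the sum of its heights, which is $o(M^2)$. Hence all but $o(M)$ pairs of siblings have times differing by $o(1)$. By Lemma 5.3, ordered pairs of siblings of which $j\in\{0,1,2\}$ specified members are pointers have density
$$2t^2(p(t)/2)^j.\tag{16}$$

*Probabilities of local events.* By Lemma 4.2, the insertions of $R_1,\dots,R_k$ are independent uniform choices. Fix $\varepsilon>0$. If $P_i$ has time $t\ge\eta+\varepsilon$, integration of the densities gives
$$s_i\sim Kt^3p(t),\qquad\sum_{l>i}\frac1{s_l}=-\log t+o(1).\tag{17}$$

The *column* of a skeleton letter consists of that letter and the run of letters $R$ following it. Its last letter is its *top*. A letter is capped exactly when it is not a top. Two tops are siblings exactly when their skeleton letters are siblings.

The pointer $P_i$ is a top exactly when no later insertion is made directly after it. For a skeleton letter $x$ before $P_i$, the letter $R_i$ is the top of the column of $x$ exactly when it is inserted after the current top and no later insertion is made directly after it. By (17), these two events have asymptotic probabilities
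$$t\qquad\text{and}\qquad\frac t{s_i}\sim\frac1{Kt^2p(t)}=:\omega(t).\tag{18}$$

Consider a bounded number of such events, involving distinct columns and distinct letters. Each insertion must either make one prescribed choice or avoid a known bounded number of letters. By (17), the joint probability is asymptotic to the product of the values (18).

Taking complements, $P_i$ is capped with limiting probability $1-t$, and $R_i$ is capped with limiting probability
$$1-\frac{2K(t^3-\eta^3)}3\,\omega(t)=\omega(t)\int_\eta^t2Ks(1-s)\,ds.\tag{19}$$
Expanding the complements shows that the product rule extends to these events. Its error is $o(M^{-d})$ when $d$ letters $R$ are required to be tops of specified columns.

*The expected number of W-fences.* Fix $\ell$. Discard the fences that contain a pointer of time less than $\eta+\varepsilon$ or use one of the exceptional pairs of siblings. Fences are arc-disjoint, so this discards $O(\varepsilon M)+o(M)$ of them.

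Specify a sequence (13) by its pointers, their places in the sequence, and the ordered pair of skeleton siblings at each junction $x_a',x_{a+1}$. If $d$ letters $R$ occur at junctions, there are $O(M^{d+1})$ specifications, each of probability $O(M^{-d})$. Those with a repeated column number $O(M^d)$ and are negligible.

Let $t_1,\dots,t_{\ell-1}$ be the times of the junctions. Let $t_0,t_\ell$ be the times of the ends, where for an end of type $R$ we use the variable $s$ of (19). Charge the factor $\omega$ of each pair to its pointer. By (16), (18) and (19), the contributions are as follows:

- a junction at time $t$ gives $2Kt^2\,dt$;
- each pointer at that junction gives a further factor $(p(t)/2)\,t\,\omega(t)=(2Kt)^{-1}$;
- an end of type $R$ gives $2Kt(1-t)\,dt$;
- an end of type $P$ gives $Kt^2p(t)(1-t)\omega(t)\,dt=2Kt(1-t)(2Kt)^{-1}dt$.

In each pair the pointer is the later letter. The product is therefore
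$$2K(1-t_0)(1-t_\ell)\prod_{a=1}^\ell\min(t_{a-1},t_a)\;dt_0\cdots dt_\ell,$$
and the $2^\ell$ placements of the pointers cover $[\eta,1]^{\ell+1}$ once, up to a null set and the discarded region.

Put $f(t)=1-t$ and $(\mathcal K\phi)(t)=\int_\eta^1\min(s,t)\phi(s)\,ds$. Divide by two for the direction of reading, and let $\varepsilon\to0$. The expected number of W-fences with $2\ell$ arcs is then
$$K\int_\eta^1f\,\mathcal K^\ell f\,dt+o(M).$$

At most $k/\ell$ W-fences have more than $2\ell$ arcs, and $\mathcal K$ has norm at most $1/2$ with respect to the supremum norm. We may therefore sum over $\ell$ to obtain
$$\mathbb E(\delta\mid\text{skeleton})=K\int_\eta^1f\phi\,dt+o(M),\qquad\phi=\sum_{\ell\ge1}\mathcal K^\ell f.$$

Differentiating $\phi=\mathcal K(f+\phi)$ gives $\phi''=-f-\phi$, with $\phi'(1)=0$ and $\phi(\eta)=\eta\phi'(\eta)$. The solution is
$$\phi(1-x)=\frac{1-\sin r-\eta\cos r}{\cos r-\eta\sin r}\cos x+\sin x-x.$$
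Integrating against $x$ over $[0,r]$ gives $K\int_\eta^1 f\phi\,dt=kD(r)$. The series for $\phi$ also shows that $D(r)>0$.

*Concentration.* Record each insertion by the letter after which it is made. Changing one choice moves one contiguous run of letters $R$. This changes the tails of at most three arcs, and hence changes $\delta$ by $O(1)$. By the bounded differences inequality [12], $\delta$ differs from its conditional mean by $o(k)$ in probability. This proves (ii) and completes the proof of Theorem 5.1. $\square$

## 6. Remark on vertex-labelled networks

McDiarmid, Semple and Welsh [13] showed that there are $2^{(3/2)V\log_2V+O(V)}$ networks with $V$ labelled non-root vertices, for odd $V$. The uniformity in Proposition 4.4(ii) sharpens this to an asymptotic equivalence.

**Corollary 6.1.** *As $M\to\infty$, the number of networks with $2M-1$ labelled non-root vertices is asymptotic to*
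$$e^{3/4}\operatorname{Ai}'(a_1)\,(2M-1)!\,(M-1)!\,6^M(3M)^{-2/3}e^{a_1(3M)^{1/3}}.$$
*For a uniform such network, the number of leaves minus one converges in distribution to a Poisson variable with mean 1.*

*Proof.* By (5), the number with $n$ leaves is $(2M-1)!\,w_{n,M-n}\Pr(b=0)/n!$. Divide this by $(2M-1)!\,(M-1)!\,6^Mh^{-2}e^{a_1h}$. By Proposition 4.4(ii) and Lemma 4.5, the quotient is uniformly $O(1/(n-1)!)$. For fixed $n$, it tends to $e^{-1/4}\operatorname{Ai}'(a_1)/(n-1)!$. Both assertions follow by dominated convergence. $\square$

## 7. Conclusion and further research directions

We have counted rooted binary phylogenetic networks asymptotically for all numbers of leaves and reticulations, and determined how far a typical one is from being tree-based. Being tree-based excludes almost no networks below $k\asymp n^{2/3}$ and almost all networks above it. The uniform distribution is a combinatorial baseline rather than a model of evolution, and Theorem 5.1 gives a reference value against which an observed deviation can be compared.

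### 7.1. Tree-based networks above the threshold

We have not determined the asymptotic number of tree-based networks when $k/n^{2/3}\to\infty$. For $k$ proportional to $n$, this is a large deviation problem for the number of W-fences.

### 7.2. Other classes and finer limit laws

Orchard networks lie between tree-child and tree-based networks, and it would be interesting to locate their threshold. It is also natural to ask whether $\delta(N)$ satisfies a central limit theorem throughout the range of Theorem 5.1(ii).
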